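# Online Tracking of Mobile Users: The Optimal Randomized Ratio and a Deterministic $O(\log^{3/2} n)$ Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the online tracking problem of Awerbuch and Peleg. A user moves in a network of $n$ nodes, and any node may ask to contact it. The goal is to keep the communication spent on searches and address updates close to what is needed when the user's position is known everywhere.

We show that every algorithm, even a randomized one, has competitive ratio $\Omega(\log n)$ on the hypercube. This improves the $\Omega(\log n/\log\log n)$ bound of Alon, Kalai, Ricklin and Stockmeyer (FOCS 1992) and matches the upper bound given by tree embeddings. The randomized competitive ratio is therefore $\Theta(\log n)$.

We also give a deterministic $O(\log^{3/2} n)$-competitive algorithm for every weighted network, regardless of its diameter. The previous bound was $O(\log^2 n)$, even for unweighted networks. The algorithm uses regional matchings whose read and write degrees are both $O(\sqrt{\log n})$, and whose write costs telescope over the distance scales. The parameters of these matchings are optimal up to powers of $\log\log n$.

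## 1 Introduction

The problem of tracking a mobile user was introduced by Awerbuch and Peleg [2], and is one of the first distributed problems to have been studied through competitive analysis. A user resides at a node of a network. Requests of two kinds arrive one at a time: a *move* relocates the user, and a *find* asks that a message from a given node be delivered to it. If every node knew the user's position, each request could be served along a shortest path. But a node learns about a move only by receiving a message, and the algorithm pays for all messages.

Informing many nodes of each move makes finds cheap and moves expensive. Informing few has the opposite effect. The same tension arises when the mobile entity is a file, a lock, or an object in a distributed transactional memory. In these settings a tracking algorithm is called a *distributed directory*.

The classical solution uses *regional matchings*. At each distance scale, the user writes its address to a small set of nodes, and a searching node reads from another small set. The two sets must intersect whenever the searcher is close to the user.

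### 1.1 Related Work and Known Results

Awerbuch and Peleg [2] gave a deterministic algorithm that is $O(\log^2 n)$-competitive on networks of polynomial diameter. Its overhead for finds is $O(\log^2 n)$, and its overhead for moves includes a term $\log n\log D$, where $D$ is the diameter. Bartal, Fiat and Rabani [4] extended tracking to replicated files. Later deterministic directories for general networks support concurrency or fault tolerance, with move overhead $O(\log^2 n\log D)$ [5, 18].

On a tree, it suffices to keep a pointer toward the user at every node [6, 17]. Together with the tree embedding of Fakcharoenphol, Rao and Talwar [8], this gives a randomized $O(\log n)$-competitive algorithm for every network. Ghodselahi and Kuhn [10] proved such a bound for queueing with concurrent requests.

Alon, Kalai, Ricklin and Stockmeyer [1] proved a lower bound of $\Omega(\log n/\log\log n)$ for deterministic and randomized algorithms. It holds on hypercubes, graphs of large girth and strong expanders, and the proofs use linear algebra and harmonic analysis. To our knowledge, neither this lower bound nor the deterministic $O(\log^2 n)$ upper bound has since been improved.

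### 1.2 Our Contribution

Our upper bound is a tradeoff between the overheads, or *stretches*, of the two operations.

**Theorem 1.** *For every weighted $n$-node network and every integer $1\le a\le\lceil\log n\rceil$, there is a deterministic tracking algorithm with find stretch $O(a\log n)$ and move stretch $O(\log^2 n/a)$.*

Taking $a=\lceil\sqrt{\log n}\rceil$ balances the two.

**Corollary 2.** *Every weighted $n$-node network has a deterministic $O(\log^{3/2}n)$-competitive tracking algorithm.*

Our lower bound settles the randomized case.

**Theorem 3.** *Every randomized tracking algorithm on the $n$-node hypercube has competitive ratio $\Omega(\log n)$ against an oblivious adversary. Consequently, the optimal randomized competitive ratio for general $n$-node networks is $\Theta(\log n)$.*

The hypercube has diameter $\log n$. So on this network, storing the address at one fixed node is optimal up to a constant factor.

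In many directories, a node acquires an object by finding it and moving it to itself. Corollary 2 bounds the amortized cost of sequential acquisitions. The hard sequences for Theorem 3 consist only of acquisitions, so the lower bound applies to the communication cost of such directories as well.

We do not determine the deterministic ratio, which now lies between $\Omega(\log n)$ and $O(\log^{3/2}n)$. We do show that the exponent $3/2$ cannot be lowered just by improving the degrees and stretch of regional matchings, which are defined in Section 2.

**Theorem 4.** *Suppose that every unweighted network with at most $n$ nodes has a $1$-regional matching with read degree $a$, write degree $b$ and stretch $s$, where $1\le a,b,s\le\log^2 n$. Then both $ab$ and $s$ are $\Omega(\log n/\log\log n)$. In particular,*
$$\max\{a,b\}\cdot s=\Omega\big((\log n/\log\log n)^{3/2}\big).$$

**Techniques.** Sparse covers and partitions [2, 9, 13] give regional matchings of stretch $O(\log n)$ in which one side contacts a single node and the other contacts $O(\log n)$ nodes. We divide this work between the two sides, in the spirit of square-root match-making [16]. We take $a$ independent partitions, built from the exponential shifts of Miller, Peng and Xu [15]. The reader contacts its cluster center in each of them. The writer chooses one partition in which few clusters are nearby, and contacts their centers.

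Using the same shifts at every scale lets us bound the distance to these centers by the increment of a bounded monotone function. The increments telescope, much as logarithms of volume ratios do in [8].

For the lower bound we use the hypercube, as in [1]. A cheap find must meet a node that was recently updated. We exploit that the nodes reached by an operation form a *connected* set. Such a set can be cut into short walks, and a short walk changes few coordinates. Most of the user's random steps then avoid the coordinates changed by either the reader or a given walk of the writer.

### 1.3 Organization

Section 2 defines the model. Section 3 constructs the regional matchings, and Section 4 uses them to prove Theorem 1. Section 5 proves Theorem 3. Theorem 4 is proved in Appendix A.

## 2 Preliminaries

**The Network.** The network is a connected undirected graph on a node set $V$, with $|V|=n\ge2$ and positive edge lengths. We write $d(\cdot,\cdot)$ for the shortest-path distance, scaled so that distinct nodes are at distance at least $1$, and $D$ for the diameter. We write $\log$ for the base-2 logarithm.

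Every node knows the network and has a local state, which includes whether the user is there. A node acts only when a request is issued at it or when it receives a message. It may then change its state and send messages to its neighbors. Sending a message across an edge costs the length of the edge, so a message can be routed from $u$ to $v$ at cost $d(u,v)$.

**The Tracking Problem.** When the user is at $u$, the possible requests are:

- $\mathrm{Find}(x)$, issued at $x$. A message from $x$ must reach $u$. The optimal cost is $d(x,u)$.
- $\mathrm{Move}(q)$, issued at $u$. The user is transferred to $q$ by a message. The optimal cost is $d(u,q)$.

Requests are sequential: all messages caused by one request are delivered before the next is issued. Let $\mathrm{OPT}$ be the sum of the optimal costs of the requests.

An algorithm is *$c$-competitive* if its expected cost on every fixed sequence is at most $c\cdot\mathrm{OPT}+\beta$, where $\beta$ does not depend on the sequence. Initialization is accounted for in $\beta$. The *find stretch* is at most $f$ if each find costs at most $f$ times its optimal cost. The *move stretch* is at most $g$ if, on every sequence, the total cost of the moves is at most $g$ times their total optimal cost.

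Our lower bound allows unbounded memory, unbounded messages and shared random bits. In our algorithm, each message holds $O(1)$ node names and level numbers, except that the user carries one address per distance scale. Charging for this list word by word would add $O(1+\log D)$ to the move stretch, which does not affect our bounds when $D$ is polynomial in $n$.

**Regional Matchings.** An *$r$-regional matching* assigns sets $R(x),W(x)\subseteq V$ to each node $x$ such that
$$d(x,y)\le r\quad\Longrightarrow\quad R(x)\cap W(y)\ne\emptyset .$$
It has *read degree* $a$, *write degree* $b$ and *stretch* $s$ if, for every $x$, we have $|R(x)|\le a$ and $|W(x)|\le b$, and both sets lie within distance $sr$ of $x$.

**Tracking on a Random Tree.** We recall the known randomized upper bound.

**Theorem 5** ([8, 11])**.** *Every $n$-point metric $(V,d)$ has a distribution over weighted trees $T$ on $V$ such that $d_T(x,y)\ge d(x,y)$ always, and $\mathbb E\,d_T(x,y)\le O(\log n)\,d(x,y)$, for all $x,y\in V$.*

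Sample $T$ and let every node point to its tree neighbor in the direction of the user. A find follows the pointers. A move reverses the pointers on the tree path to the destination. Each request costs at most the tree distance between its endpoints, so this algorithm is $O(\log n)$-competitive.

## 3 Balanced Regional Matchings

In this section we construct one regional matching for each scale $2^j$. Fix $1\le a\le\lceil\log n\rceil$ and let $\Lambda=\lceil3\ln(2n)\rceil$.

**Lemma 6.** *There are a number $b=O(\log n/a)$ and, for all integers $j\ge0$ and nodes $y$, sets $R_j(y),W_j(y)\subseteq V$ and numbers $g_j(y)\ge0$ with the following properties.*

*(a) $(R_j,W_j)$ is a $(3\cdot2^j)$-regional matching with read degree $a$ and write degree $b$.*

*(b) Every $v\in R_j(y)\cup W_j(y)$ satisfies $d(y,v)\le(\Lambda+6)2^j$.*

*(c) Every $v\in W_j(y)$ satisfies $d(y,v)\le(6g_j(y)+12)2^j$.*

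*(d) For all $y,z\in V$, we have $\sum_{j\ge0}g_j(y)\le\Lambda$ and $|g_j(y)-g_j(z)|\le 2d(y,z)/2^j$.*

Properties (c) and (d) say that a write set can be far away at some scales, but that all scales share one logarithmic budget.

### 3.1 Choosing the Shifts

Give each node $v$ nonnegative *shifts* $\theta^1(v),\dots,\theta^a(v)$. Define
$$h^i_j(y,v)=\theta^i(v)-\frac{d(y,v)}{2^j},\qquad H^i_j(y)=\max_{v\in V}h^i_j(y,v).$$
Let the *center* $c^i_j(y)$ be a node attaining the maximum. The *candidates* of $y$ are the nodes that nearly attain it:
$$N^i_j(y)=\{v: h^i_j(y,v)\ge H^i_j(y)-6\}.$$
We have $H^i_j(y)\ge\theta^i(y)\ge0$, and $H^i_j(y)$ is nondecreasing in $j$. Both $h^i_j(\cdot,v)$ and $H^i_j$ are $2^{-j}$-Lipschitz.

**Lemma 7.** *The shifts can be chosen in $[0,\Lambda]$ so that $\sum_{i=1}^a|N^i_j(y)|\le B$ for all $y\in V$ and $j\ge0$, where $B=O(\log n)$.*

*Proof.* Draw all shifts independently from the exponential distribution with mean $1$. The probability that one exceeds $\Lambda$ is at most $n^2e^{-\Lambda}\le1/4$.

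First fix any vector $\delta\in\mathbb R^V$. Put $Z^i_v=\theta^i(v)-\delta_v$ and
$$M^i(\delta)=\big|\{v:Z^i_v\ge\max_wZ^i_w-7\}\big|.$$
We use the standard tail bound for near-maxima of shifted exponentials (see [14, 9]):
$$\Pr[M^i(\delta)>k]\le(1-e^{-7})^k. \tag{1}$$
To prove it for $1\le k<n$, condition on the set $U$ of nodes with the $k$ largest values, and on all values outside $U$. Let $z$ be the largest value outside $U$. The variables $Z^i_v$ for $v\in U$ are then independent, each conditioned on exceeding $z$. By memorylessness, each exceeds $z+7$ with probability at least $e^{-7}$. If $M^i(\delta)>k$, none of them does. This proves (1).

By (1), there is an absolute constant $\lambda>0$ with $\mathbb E\,e^{\lambda M^i(\delta)}\le e$. Set $B=(a+2\Lambda)/\lambda$. Independence over $i$ and Markov's inequality give
$$\Pr\Big[\sum_iM^i(\delta)>B\Big]\le e^{a-\lambda B}=e^{-2\Lambda}. \tag{2}$$

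We apply this to the vectors
$$\delta^{y,j}_v=\min\{\lfloor d(y,v)/2^j\rfloor,\Lambda\}.$$
For fixed $y$, each coordinate is nonincreasing in $j$ and lies in $\{0,\dots,\Lambda\}$. So there are at most $n(n\Lambda+1)$ distinct vectors in all. The probability that the event in (2) occurs for one of them is at most $2n^2\Lambda e^{-2\Lambda}\le2n^2e^{-\Lambda}\le1/4$. Hence we can fix shifts in $[0,\Lambda]$ for which it occurs for none.

It remains to check that $|N^i_j(y)|\le M^i(\delta^{y,j})$. For this vector we have $Z^i_v\ge h^i_j(y,v)$ for every $v$. If $\delta^{y,j}_v<\Lambda$ then $Z^i_v\le h^i_j(y,v)+1$, and otherwise $Z^i_v\le0$. Thus $\max_wZ^i_w\le H^i_j(y)+1$. Every candidate $v$ therefore satisfies $Z^i_v\ge H^i_j(y)-6\ge\max_wZ^i_w-7$. ∎

From now on the shifts are fixed as in Lemma 7. They depend only on the network and on $a$, and all subsequent guarantees hold for every request sequence.

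### 3.2 Proof of Lemma 6

Define the *gains*
$$g^i_j(y)=H^i_{j+1}(y)-H^i_j(y)\ge0,\qquad g_j(y)=\frac1a\sum_{i=1}^ag^i_j(y),$$
and let $b=3B/a$.

Fix $y$ and $j$. At most $a/3$ indices $i$ have $|N^i_j(y)|>b$, and at most $a/3$ have $g^i_j(y)>3g_j(y)$. Choose an index $i=i(y,j)$ of neither kind, and set
$$W_j(y)=N^{i}_j(y),\qquad R_j(y)=\{c^1_j(y),\dots,c^a_j(y)\}.$$

**Property (a).** The degree bounds hold by construction. Suppose $d(x,y)\le3\cdot2^j$. Let $i=i(y,j)$ and $v=c^i_j(x)\in R_j(x)$. Then
$$h^i_j(y,v)\ge h^i_j(x,v)-3=H^i_j(x)-3\ge H^i_j(y)-6,$$
so $v\in W_j(y)$.

**Property (b).** Every node $v$ of $R_j(y)\cup W_j(y)$ belongs to some $N^i_j(y)$. Hence
$$d(y,v)/2^j\le\theta^i(v)-H^i_j(y)+6\le\Lambda+6.$$

**Property (c).** Let $i=i(y,j)$ and $v\in W_j(y)$. Evaluating $v$ at the next scale gives
$$H^i_{j+1}(y)\ge h^i_j(y,v)+\frac{d(y,v)}{2^{j+1}}\ge H^i_j(y)-6+\frac{d(y,v)}{2^{j+1}}.$$
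Thus $d(y,v)\le2^{j+1}(g^i_j(y)+6)\le(6g_j(y)+12)2^j$.

**Property (d).** For each $i$, the sum $\sum_jg^i_j(y)$ telescopes, and all $H^i_j(y)$ lie in $[0,\Lambda]$. This gives the first bound. The second holds because $g^i_j$ is a difference of two $2^{-j}$-Lipschitz functions. ∎

## 4 Deterministic Tracking in General Networks

In this section we prove Theorem 1. As in [2], we keep an approximate address of the user at each scale. Our levels are refreshed independently of one another, according to the user's displacement, and there are no pointers between them.

### 4.1 The Algorithm

For each level $j=0,\dots,\lceil\log D\rceil$ we keep a node $y_j$, called the *anchor*. The user carries the list of anchors. With the user at $u$, the following invariants hold between requests:

1. $d(u,y_j)<2^j$. In particular, $y_0=u$.
2. Every node of $W_j(y_j)$ stores the entry $(j,y_j)$, and there are no other entries of level $j$.

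Initially all anchors equal the user's position. A node $x$ *reads level $j$* by asking every node of $R_j(x)$ for its entry of level $j$. By invariant 2, a read returns either $y_j$ or nothing. By Lemma 6(a), it returns $y_j$ whenever $d(x,y_j)\le3\cdot2^j$.

> **Find$(x)$.** If the user is at $x$, stop. Otherwise read levels $0,1,2,\dots$ from $x$ until an anchor $y_j$ is returned, and go to $y_j$. Then, for $i=j-1,\dots,0$, read level $i$ from $y_{i+1}$ and go to $y_i$.
>
> **Move from $p$ to $q$.** *Refresh* every level $j$ with $d(q,y_j)\ge2^j$ as follows. Before the user leaves, $p$ tells the nodes of $W_j(y_j)$ to erase their entries of level $j$. After the user arrives, $q$ sets $y_j:=q$ and sends the new entry to the nodes of $W_j(q)$.

A move clearly restores both invariants.

### 4.2 The Cost of Finds

**Lemma 8.** *Every find reaches the user, and the find stretch is $O(a\log n)$.*

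*Proof.* Let $r=d(x,u)\ge1$ and $j^*=\lceil\log r\rceil$. Then $d(x,y_{j^*})<r+2^{j^*}\le2\cdot2^{j^*}$, so the upward search stops at a level $j\le j^*$. Every read in the descent succeeds, because $d(y_{i+1},y_i)<2^{i+1}+2^i=3\cdot2^i$. The descent ends at $y_0=u$.

By Lemma 6(b), reading level $i$ costs at most $2a(\Lambda+6)2^i$. Only levels up to $j^*$ are read, each at most twice. Traveling to $y_j$ and then through the anchors costs at most $r+2^j+\sum_{i<j}3\cdot2^i$. Since $2^{j^*}<2r$, the total is $O(a\Lambda r)$. ∎

### 4.3 The Cost of Moves

**Lemma 9.** *The move stretch is $O(b\log n)$.*

*Proof.* Transferring the user costs exactly the optimal cost of the move, so it suffices to bound the refreshes.

Consider a refresh of level $j$ during a move from $p$ to $q$, and let $y$ be the old anchor. Since $d(p,y)<2^j$, Lemma 6(c) bounds the cost of erasing by $b2^j(6g_j(y)+13)$. It bounds the cost of writing by $b2^j(6g_j(q)+12)$. So the refresh costs at most
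$$25\,b\,2^j\big(1+g_j(y)+g_j(q)\big). \tag{3}$$

**Case 1: $2^j\le d(p,q)$.** We charge the refresh to the current move. Each gain is at most $\Lambda$, so the sum of (3) over all such levels is $O(b\Lambda)\,d(p,q)$.

**Case 2: $2^j>d(p,q)$.** The *epoch* of the refresh consists of the moves made since the level-$j$ anchor was last set, including the current move. These moves form a walk from $y$ to $q$. By invariant 1, each of them starts at distance less than $2^j$ from $y$. Each has length less than $2^{j+1}$: for the earlier moves this follows from invariant 1, and for the current move it follows from the case assumption. Also $2^j\le d(y,q)<2^{j+1}$.

We discard very short moves, as is customary when removing a dependence on the diameter (cf. [3]). Call a move of the epoch *significant* if its length is at least $2^j/(2n)$. Erasing the loops of the walk leaves fewer than $n$ moves, of total length at least $d(y,q)\ge2^j$. Those that are not significant contribute less than $2^{j-1}$. Hence the significant moves have total length at least $2^{j-1}$.

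If a move of the epoch starts at $z$, then $d(z,y)<2^j$ and $d(z,q)<3\cdot2^j$. By Lemma 6(d),
$$1+g_j(y)+g_j(q)\le 9+2g_j(z)\le9\big(1+g_j(z)\big).$$
We can therefore pay for (3) by charging each significant move, of length $\ell$ and with starting node $z$, the amount
$$450\,b\,\ell\,\big(1+g_j(z)\big).$$

Now fix a move of length $\ell$ starting at $z$. It belongs to at most one epoch per level, and it is charged at level $j$ only if $\ell/2<2^j\le2n\ell$. There are at most $\log n+3$ such levels. By Lemma 6(d), its total charge in Case 2 is at most
$$450\,b\,\ell\,(\log n+3+\Lambda)=O(b\log n)\,\ell.$$
Together with Case 1, this proves the lemma. ∎

Since $b=O(\log n/a)$, Lemmas 8 and 9 prove Theorem 1.

## 5 Lower Bound for the Hypercube

In this section we prove Theorem 3. The network is $\{0,1\}^m$ with unit edges, where $n=2^m$ and $m\ge1600$. Let $\ell=\lfloor m/1600\rfloor$. Messages are delivered one at a time, in the order in which they were sent.

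### 5.1 The Request Sequence

The sequence consists of independent *phases*. In each phase, choose a uniformly random node $x_0$. Independently, choose a uniformly random sequence $i_1,\dots,i_\ell$ of distinct coordinates. Obtain $x_t$ from $x_{t-1}$ by flipping coordinate $i_t$. For $t=0,\dots,\ell$, *round $t$* consists of $\mathrm{Find}(x_t)$ followed by $\mathrm{Move}(x_t)$. The optimal cost of a phase is at most $2m+2\ell\le3m$.

Consider one phase, and fix all earlier phases and all random bits of the algorithm. The algorithm is then deterministic, and the global state $\sigma$ at the start of the phase is fixed.

Let $C_t$ be the cost of round $t$, and let $C=\sum_{t=0}^{\ell}C_t$. Let $S_t$ consist of $x_t$ and all nodes that receive a message in round $t$. The move of this round is issued at a node reached by the find. Hence $S_t$ is connected, $|S_t|\le C_t+1$, and no node outside $S_t$ changes its state in round $t$.

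For each node $x$, consider a hypothetical execution of $\mathrm{Find}(x)$ from state $\sigma$, stopped after $\ell$ deliveries if it has not ended by then. Let $R(x)$ consist of $x$ and the recipients of these deliveries. This is a connected set of at most $\ell+1$ nodes. The map $x\mapsto R(x)$ does not depend on the random choices of the phase.

**Lemma 10.** *If $t\ge1$ and $C_t\le\ell$, then $R(x_t)\cap S_s\ne\emptyset$ for some $s<t$.*

*Proof.* Suppose not. Then at the start of round $t$, every node of $R(x_t)$ has the same state as in $\sigma$. By induction on the number of deliveries, the actual and hypothetical executions of $\mathrm{Find}(x_t)$ agree for the first $\ell$ deliveries. The actual execution has at most $\ell$ deliveries, so it stays inside $R(x_t)$. But it must reach the user's node $x_{t-1}$, which lies in $S_{t-1}$. This is a contradiction. ∎

### 5.2 Meeting an Earlier Round

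For a node $x$ and a nonempty set $P$, let $I(x,P)$ be the set of coordinates in which some node of $P$ differs from $x$. If $P$ is connected and has at most $\ell+1$ nodes, then a spanning tree of $P$ uses at most $\ell$ coordinates. Hence
$$|I(x,P)|\le d(x,P)+\ell. \tag{4}$$

We also need a sampling estimate. Let $K$ be a uniformly random $k$-subset of a set of at least $m-\ell$ coordinates, and let $A$ be a fixed set of at most $3\ell$ coordinates. Then
$$\Pr\big[|K\cap A|\ge k/2\big]\le2^k\Big(\frac{3\ell}{m-\ell}\Big)^{k/2}\le2^k\,400^{-k/2}=10^{-k}. \tag{5}$$
For the first inequality, draw the elements of $K$ one by one, and take a union bound over the choices of $\lceil k/2\rceil$ draws that all land in $A$.

**Lemma 11.** *For $0\le s<t\le\ell$,*
$$\Pr[R(x_t)\cap S_s\ne\emptyset]\le10^{-(t-s)}\Big(2+\frac{2\,\mathbb E\,C_s}{\ell}\Big).$$

*Proof.* Let $k=t-s$ and $K=\{i_{s+1},\dots,i_t\}$. This is exactly the set of coordinates in which $x_s$ and $x_t$ differ.

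A tour around a spanning tree of $S_s$ has at most $2C_s$ edges. Cutting it into walks of at most $\ell$ edges covers $S_s$ by at most $1+2C_s/\ell$ connected *pieces*, each with at most $\ell+1$ nodes. We do this by a fixed rule that depends only on $S_s$. Call a piece $P$ *near* if $d(x_s,P)\le2\ell$.

Suppose that $v\in R(x_t)\cap S_s$, and let $P$ be a piece containing $v$. Then $d(x_s,v)\le k+\ell\le2\ell$, so $P$ is near. In each coordinate of $K$, the node $v$ differs from $x_s$ or from $x_t$. Therefore
$$K\subseteq I(x_s,P)\cup I(x_t,R(x_t)),$$
and at least one of the following two events occurs.

**Event 1: some near piece $P$ has $|K\cap I(x_s,P)|\ge k/2$.** Condition on $x_0,i_1,\dots,i_s$. Since the algorithm is online, this fixes $C_s$, $S_s$ and the pieces. The set $K$ is then uniform among the $k$-subsets of the $m-s$ unused coordinates. By (4), every near piece has $|I(x_s,P)|\le3\ell$. Applying (5) to each near piece and taking expectations, Event 1 has probability at most $10^{-k}(1+2\,\mathbb E\,C_s/\ell)$.

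**Event 2: $|K\cap I(x_t,R(x_t))|\ge k/2$.** For every choice of $i_1,\dots,i_\ell$, the node $x_t$ is uniform, because $x_0$ is. Thus $x_t$ is independent of $K$. Conditioned on $x_t$, the set $K$ is a uniform $k$-subset of all $m$ coordinates. The set $I(x_t,R(x_t))$ is then fixed, and has size at most $\ell$ by (4). By (5), Event 2 has probability at most $10^{-k}$.

Adding the two bounds proves the lemma. ∎

### 5.3 Proof of Theorem 3

Let $1\le t\le\ell$. By Lemma 10, either $C_t>\ell$ or $R(x_t)$ meets an earlier set $S_s$. Markov's inequality and Lemma 11 give
$$1\le\frac{\mathbb E\,C_t}{\ell}+\sum_{s=0}^{t-1}10^{-(t-s)}\Big(2+\frac{2\,\mathbb E\,C_s}{\ell}\Big).$$
Summing over $t$ and using $\sum_{k\ge1}10^{-k}=1/9$, we get
$$\ell\le\frac{\mathbb E\,C}{\ell}+\frac19\Big(2\ell+\frac{2\,\mathbb E\,C}{\ell}\Big).$$
Hence $\mathbb E\,C\ge7\ell^2/11$.

This holds for every choice of the earlier phases and of the algorithm's random bits. So for every $N$ there is a fixed sequence of $N$ phases on which the algorithm's expected cost is at least $7N\ell^2/11$, while $\mathrm{OPT}\le3mN$. Letting $N\to\infty$ eliminates the additive constant. The competitive ratio is therefore at least
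$$\frac{7\ell^2}{33m}=\Omega(m)=\Omega(\log n).$$

If $n$ is not a power of two, attach the surplus nodes as leaves to one node of the largest hypercube that fits. That node can simulate its leaves at no cost, so the bound persists. The matching upper bound follows from Theorem 5. ∎

## A Limitation of Regional Matchings

We prove Theorem 4, using one network for each of its two bounds.

**The product of the degrees.** We use Lebesgue's covering theorem [12]: if finitely many closed sets cover a $k$-dimensional cube and none meets two opposite facets, then some point lies in at least $k+1$ of them.

Let $T=\lceil2s+3\rceil$ and $k=\lfloor\log n/\log(T+1)\rfloor$, so that $k=\Omega(\log n/\log\log n)$. Consider the network on $\{0,\dots,T\}^k$ in which nodes at $\ell_\infty$-distance $1$ are adjacent. Its metric is the $\ell_\infty$ metric. Let $(R,W)$ be a $1$-regional matching on it with the given parameters.

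For $z\in[0,T]^k$, obtain a random node $X_z$ by rounding each coordinate independently to its floor or ceiling, preserving its expectation. For each node $v$, the function
$$q_v(z)=\Pr[v\in R(X_z)]$$
is continuous, and $\sum_vq_v(z)\le a$.

Any two possible values of $X_z$ are at distance at most $1$. If $y$ is one of them, then $R(X_z)$ always meets $W(y)$, so some $v\in W(y)$ has $q_v(z)\ge1/b$. Hence the closed sets $K_v=\{z:q_v(z)\ge1/b\}$ cover the cube, and no point lies in more than $ab$ of them.

Every point of $K_v$ is within distance $s+1$ of $v$. Since $2s+2<T$, no $K_v$ meets two opposite facets. Lebesgue's theorem now gives $ab\ge k+1$.

**The stretch.** This part is the familiar girth argument (cf. [1]). By [7], for all $\Delta,\gamma\ge3$ there is a connected $\Delta$-regular graph of girth at least $\gamma$ with $O(\Delta^\gamma)$ nodes. Take $\Delta=\lceil4\log^2n\rceil+1>2(a+b)$, and choose $\gamma=\Omega(\log n/\log\log n)$ so that the graph has $n'\le n$ nodes.

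Suppose that $2s+1<\gamma$. From each node $x$, fix a shortest path to every node of $R(x)\cup W(x)$. There are at most $n'(a+b)$ such paths.

For an edge $xy$, take $v\in R(x)\cap W(y)$. The edge must lie on the path from $x$ to $v$ or on the path from $y$ to $v$, since otherwise it would lie on a cycle of length at most $2s+1$. It is then the first edge of that path. So the graph has at most $n'(a+b)<n'\Delta/2$ edges, a contradiction. Thus $s\ge(\gamma-1)/2=\Omega(\log n/\log\log n)$. ∎
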